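\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\LL}{\mathfrak L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ps}[1]{k\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Undecidability of Equations in the Malcev Completion\\ of a Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a non-abelian free group of finite rank and $k$ a field of characteristic zero. We prove that no algorithm decides whether a finite system of group equations with coefficients in $F$ has a solution in the Malcev completion of $F$ over $k$. The problem is $\Pi^0_1$-complete over $\C$ and $\Sigma^1_1$-complete over $\Q$, $\R$ and $\Q_p$. We also show that every finitely generated closed subgroup of a free pro-$p$ group is Diophantine.
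\end{abstract}

\section{Introduction}

Makanin \cite{Mak} proved that solvability of finite systems of equations in a free group is decidable. The same holds in a free $\Q$-group \cite{KMQ}. We consider this question for the Malcev completion $G_k$ of a free group $F$ over a field $k$, that is, for the free pro-unipotent group. Throughout, $F$ has finite rank at least two and $k$ has characteristic zero. The \emph{Diophantine problem} in $G_k$ asks whether a given finite system of equations has a solution in $G_k$. The equations use only the group operations, and their coefficients lie in $F$.

\begin{theorem}\label{main}
The Diophantine problem in $G_k$ is undecidable for every $k$.
\end{theorem}

This follows from a more precise result. An \emph{enumerable system} is a recursively enumerable subset of $\Z[t_0,t_1,\ldots]$, given by a program that lists it. It is \emph{solvable in $k$} if its members have a common zero in $k^{\N}$.

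\begin{theorem}\label{equiv}
There is an algorithm that transforms an enumerable system $\mathcal P$ into a finite system of group equations $\mathcal S$ such that, for every $k$, the system $\mathcal S$ is solvable in $G_k$ if and only if $\mathcal P$ is solvable in $k$. There is also an algorithm with the same property in the opposite direction.
\end{theorem}

Theorem \ref{equiv} is proved in Section \ref{sec:inf}. In Section \ref{sec:dec} we deduce Theorem \ref{main} and the next three statements.

\begin{theorem}\label{complexity}
The Diophantine problem in $G_k$ is $\Pi^0_1$-complete for $k=\C$. It is $\Sigma^1_1$-complete, and hence not arithmetical, for $k=\Q$, $\R$ and $\Q_p$.
\end{theorem}

\begin{cor}\label{Lie}
Both of the following properties of a finite system of group equations $\mathcal S(z_1,\ldots,z_n;x_1,x_2)$ are undecidable:

(1) in every simply connected nilpotent Lie group, $\mathcal S$ has a solution $z_1,\ldots,z_n$ for all values of $x_1,x_2$;

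(2) in every Lie group, $\mathcal S$ has a solution for all values of $x_1,x_2$ sufficiently close to the identity.
\end{cor}

\begin{cor}\label{large}
If a finitely generated group $\Gamma$ maps onto a free group of rank two, then solvability of finite systems with coefficients in $\Gamma$ is undecidable in the Malcev completion of $\Gamma$ over $k$.
\end{cor}

Corollary \ref{large} applies to orientable surface groups of genus at least two, to non-abelian pure braid groups, and to non-abelian right-angled Artin groups.

Equations in discrete free nilpotent groups are undecidable by a reduction from Hilbert's tenth problem \cite{Rom,DLS}. This gives nothing for $k=\C$, $\R$ or $\Q_p$. Each lower central quotient of $G_k$ is an algebraic group over $k$, so for these fields its whole elementary theory is decidable. To our knowledge the problem for $G_k$ itself was open in all three cases. Completions of free groups over general binomial rings are studied in \cite{CKR}.

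The closest earlier results are those of Kharlampovich and Myasnikov, who proved undecidability of equations in free associative algebras \cite{KMalg} and in free Lie algebras \cite{KMLie}. They use the algebra operations to interpret the polynomial ring $k[t]$. Completion replaces this ring by $k[[t]]$, whose theory is decidable for the three fields above. Moreover, we have only the group law at our disposal. The main step below is to recover the addition of the Lie algebra from group equations. It rests on a description of subgroups by equations, which is obtained in Section \ref{sec:sub} and also works for pro-$p$ groups.

\begin{theorem}\label{subgroups}
(1) The smallest closed Lie subalgebra containing a given finite subset of $G_k$ is a Diophantine subset of the group $G_k$, with coefficients in $G_k$.

(2) Every finitely generated closed subgroup of a free pro-$p$ group $\widehat F$ of finite rank is Diophantine, with coefficients in $\widehat F$.
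\end{theorem}

In contrast, the solution of Malcev's problem on definable subgroups says that a proper first-order definable subgroup of $F$ is cyclic \cite{KMdef,PPST}.

We do not settle the Diophantine problem in free pro-$p$ groups. Our solutions involve $\log(\exp x\exp y)$ together with $x+y$, and the image of a free pro-$p$ group in $G_{\Q_p}$ is not closed under addition.

\section{Preliminary facts}

\subsection{Malcev completions}

Let $X$ be a finite set, $\ps X$ the algebra of formal power series in the non-commuting letters $X$, and $\LL=\LL_k(X)$ the Lie algebra of Lie series in it. Let $\gamma_n$ be the ideal of Lie series with no terms of degree less than $n$. We use the topology defined by these ideals. The operation
$$x\circ y=\log(\exp x\,\exp y)$$
makes $\LL$ a group $G_k(X)$, with identity $0$ and inverse $-x$. The letters generate a free subgroup $F(X)$, and $G_k(X)$ is its Malcev completion over $k$. See \cite{Reu} for the facts on Lie series that we use.

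We write $[x,y]$ for the Lie bracket and $(x,y)=(-x)\circ(-y)\circ x\circ y$ for the group commutator. The latter equals $[x,y]$ plus longer brackets, each involving both $x$ and $y$.

By $\gen{h_1,\ldots,h_m}$ we mean the smallest \emph{closed Lie subalgebra} containing the $h_i$. For a closed subalgebra $H$, let $H'$ be the closure of $[H,H]$. Closed subalgebras are subgroups. The additive cosets of a closed ideal coincide with its group cosets, and $x\circ y\equiv x+y \pmod{H'}$ for $x,y\in H$.

The adjoint action extends to a continuous action $r\cdot x$ of $\ps X$ on $\LL$. If $Y\subset X$ and $s\in X\setminus Y$, then the Lie series in $Y\cup\{s\}$ of degree one in $s$ are the elements $r\cdot s$ with $r\in\ps Y$. Here $r$ is unique, since the coefficient of a word $W$ in $r$ is the coefficient of $Ws$ in $r\cdot s$.

\begin{definition}
A subset of $G_k(X)^n$ is \emph{Diophantine} if it is a projection of the solution set of a finite system of group equations. The coefficients lie in $F(X)$ unless we say otherwise.
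\end{definition}

Apart from those in the proof of Theorem \ref{subgroups}, all our Diophantine definitions are explicit and independent of $k$.

\subsection{Closed subalgebras}

The next lemma is standard. Its second and third parts are the usual argument bounding commutator width in nilpotent and pro-$p$ groups \cite{Seg}.

\begin{lemma}\label{standard}
Let $H=\gen{h_1,\ldots,h_m}$ and $X=\{x_1,\ldots,x_r\}$.

(1) If $u_1,\ldots,u_n\in H$ project to a basis of $H/H'$, then they are a free basis of $H$: substitution of the $u_i$ is an isomorphism from the algebra of Lie series in $n$ letters onto $H$.

(2) $\gamma_{n+1}=\{(y_1,x_1)\circ\cdots\circ(y_r,x_r)\mid y_i\in\gamma_n\}$. In particular, each $\gamma_n$ is Diophantine.

(3) $H'=\{(y_1,h_1)\circ\cdots\circ(y_m,h_m)\mid y_i\in H\}$.
\end{lemma}

\begin{proof}
(1) The lowest terms of the elements of $H$ span a graded subalgebra of the free Lie algebra on $X$. By the Shirshov--Witt theorem it has a homogeneous free basis. Lift this basis to a set $Z\subset H$, and give each element of $Z$ the degree of its lowest term as a weight. Substitution maps the free Lie algebra on $Z$, completed with respect to weight, to $H$. It is an isomorphism on the associated graded algebras, and therefore an isomorphism. So $H/H'\cong k^Z$. Since the $h_i$ span $H/H'$, the set $Z$ is finite. Finally, a continuous endomorphism of $\LL_k(Z)$ that is invertible on linear terms is an automorphism.

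(2) Let $g\in\gamma_{n+1}$. Suppose that $g$ is congruent to the displayed product modulo $\gamma_j$, where $j\geq n+1$. For $j=n+1$ we can take all $y_i=0$. The term of degree $j$ in the difference can be written as $\sum[\delta_i,x_i]$, with $\delta_i$ homogeneous of degree $j-1$. Replacing $y_i$ by $y_i+\delta_i$ gives a congruence modulo $\gamma_{j+1}$, and these corrections converge. The other inclusion is clear.

(3) By (1), some of the $h_i$ form a free basis of $H$. Apply (2) with $n=1$ to this basis and put the remaining $y_i$ equal to $0$.
\end{proof}

\section{Diophantine subgroups}\label{sec:sub}

\subsection{An equation for membership}

\begin{prop}\label{member}
Let $U$ be a closed subalgebra of $\LL$, and let $h_1,\ldots,h_m\in U$, $m\geq1$, be linearly independent modulo $U'$. An element $z\in U$ belongs to $\gen{h_1,\ldots,h_m}$ if and only if the equation
\begin{equation}\label{eq:member}
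((z,h_1),z)=(y_1,h_1)\circ\cdots\circ(y_m,h_m)
\end{equation}
has a solution $y_1,\ldots,y_m\in U$.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{standard}(3). Conversely, take a solution and put
$$K=\gen{h_1,\ldots,h_m,y_1,\ldots,y_m,z}.$$
The $h_i$ are independent modulo $K'\subset U'$. By Lemma \ref{standard}(1) they extend to a free basis $h_1,\ldots,h_m,c_1,\ldots,c_l$ of $K$. Expand both sides of (\ref{eq:member}) as series \emph{in this basis}. Let $\bar y_i$ and $\bar z$ be the linear terms of $y_i$ and $z$, and let $q_i$ be the quadratic term of $y_i$.

In degree two we obtain $\sum[\bar y_i,h_i]=0$. The coefficient of the associative monomial $c_jh_i$ in this sum is the coefficient of $c_j$ in $\bar y_i$. Hence no $\bar y_i$ involves any $c_j$.

In degree three the right side is therefore $\sum[q_i,h_i]$ plus a polynomial in $h_1,\ldots,h_m$. Each of its monomials begins or ends with some $h_i$. The left side in degree three is
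$$[[\bar z,h_1],\bar z]=2\bar zh_1\bar z-h_1\bar z^2-\bar z^2h_1.$$
If $\lambda_j$ is the coefficient of $c_j$ in $\bar z$, then comparison of the coefficients of $c_jh_1c_j$ gives $2\lambda_j^2=0$.

Thus the linear terms of all the generators of $K$ lie in the span of the $h_i$. So $l=0$, and $z\in K=\gen{h_1,\ldots,h_m}$.
\end{proof}

Taking $U=\LL$ and $U=\gamma_2$ gives two Diophantine relations in the variables $z,h_1,\ldots,h_m$, with the following property.

\begin{cor}\label{uniform}
There are Diophantine relations $M_1(z;h_1,\ldots,h_m)$ and $M_2(z;h_1,\ldots,h_m)$ such that:

(1) if the linear terms of the $h_i$ are linearly independent, then $M_1$ holds exactly when $z\in\gen{h_1,\ldots,h_m}$;

(2) if the $h_i$ lie in $\gamma_2$ and are linearly independent modulo $\gamma_2'$, then $M_2$ holds exactly when $z\in\gen{h_1,\ldots,h_m}$.
\end{cor}

It will be important that the $h_i$ may themselves be unknowns.

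\subsection{Reduction to rank two}

\begin{lemma}\label{ranktwo}
Given a finite set $X$ and a finite system over $G_k(X)$, one can construct a finite system over $G_k$ that is solvable if and only if the given one is. The construction does not depend on $k$.
\end{lemma}

\begin{proof}
The group $G_k(x_1,x_2)$ is a retract of $G_k$, so we may assume that $F$ has rank two. Put $h_1=(x_1,x_2)$ and $h_{j+1}=(x_1,h_j)$. The lowest term of $h_j$ is $(\operatorname{ad}x_1)^jx_2$. All terms of elements of $\gamma_2'$ have degree at least two in $x_2$. Hence $h_1,\ldots,h_m$, where $m=|X|$, are independent modulo $\gamma_2'$.

By Lemma \ref{standard}(1), sending the letters of $X$ to these elements of $F$ identifies $G_k(X)$ with $\gen{h_1,\ldots,h_m}$. Make this substitution in the coefficients, and add the condition $M_2(z;h_1,\ldots,h_m)$ for every unknown $z$ of the given system.
\end{proof}

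\subsection{Proof of Theorem \ref{subgroups}}

The trivial subgroup needs no argument.

(1) Let $H$ be the subalgebra, with free basis $h_1,\ldots,h_m$. The closed subspace $H'$ is the intersection of the subspaces $H'+\gamma_n$. So for large $n$ the $h_i$ are independent modulo $H'+\gamma_n$. They are then independent modulo $U'$, where $U=H+\gamma_n$. By Proposition \ref{member} it suffices to show that $U$ is Diophantine.

If $u_1,\ldots,u_t$ is a basis of $U$ modulo $\gamma_n$ adapted to the degree filtration, then $U=ku_1\circ\cdots\circ ku_t\circ\gamma_n$. For $u\neq0$ the line $ku$ is defined by the equation $(z,u)=0$. Indeed, two commuting elements cannot be a free basis, so by Lemma \ref{standard}(1) they generate a one-dimensional subalgebra.

(2) We use the standard facts that closed subgroups of $\widehat F$ are free pro-$p$ groups and that centralizers of non-trivial elements are procyclic \cite{RZ}. Parts (2) and (3) of Lemma \ref{standard} hold for pro-$p$ groups, by the same successive approximation.

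Let $h_1,\ldots,h_m$ be a minimal generating set of the subgroup $H$. Its Frattini subgroup $\Phi(H)$ is open in $H$. Choose an open normal subgroup $N$ of $\widehat F$ with $N\cap H\leq\Phi(H)$, and put $U=HN$. Since $\Phi(U)\leq\Phi(H)N$, the $h_i$ are independent modulo $\Phi(U)$.

The group $U$ contains a term $\gamma_n(\widehat F)$ of the lower central series, and this term is Diophantine. The nilpotent pro-$p$ group $U/\gamma_n(\widehat F)$ is a product of finitely many procyclic subgroups. The closed subgroup generated by $u\neq1$ is $\{x^q\mid (x,u)=1\}$ for a suitable power $q$ of $p$. Hence $U$ is Diophantine.

For $z\in H$, equation (\ref{eq:member}) is solvable in $H$. Conversely, suppose that it holds with $z,y_i\in U$. Let $K$ be the closed subgroup generated by $z$, the $y_i$ and the $h_i$. It has a free basis $h_1,\ldots,h_m,c_1,\ldots,c_l$. Map $K$ to the free nilpotent Lie group of class three over $\Q_p$ on this basis. The computation in Proposition \ref{member} shows that each $c_j$ has exponent sum zero in $z$ and in all the $y_i$. So $l=0$ and $z\in H$. \qed

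\section{Interpretation of the power series ring}\label{sec:ring}

\subsection{Addition}

Let $X=Y\sqcup\{s\}$ and $H=\gen Y$. The extra letter $s$ serves as a generic element, in the spirit of Merzlyakov's theorem \cite{Mer}. Comparing terms of degree one in $s$ turns a relation in the group into an identity in $\ps Y$.

\begin{prop}\label{add}
There is a Diophantine relation $S(x,y,z)$ on $G_k(X)$ with the following property. If $x,y\in H$ have linearly independent linear terms, then $S(x,y,z)$ holds if and only if $z=x+y$.
\end{prop}

\begin{proof}
The relation says that $z\in H$, that $z\equiv x\circ y\pmod{\gamma_2}$, and that there are $\xi,\eta,p,q$ with
\begin{gather}
\xi\in\gen{s,x},\qquad \eta\in\gen{s,y},\qquad
\xi\equiv(x,s),\quad\eta\equiv(y,s)\pmod{\gamma_3},\label{eq:a1}\\
p,q\in\gen{\xi,\eta},\qquad
\xi\circ\eta\circ(p,\xi)\circ(q,\eta)\in\gen{s,z}.\label{eq:a2}
\end{gather}
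Membership in $\gen{\xi,\eta}$ is expressed by $M_2$, and the other memberships by $M_1$. These relations have their intended meaning. Indeed, let $u,v$ be the linear terms of $x,y$. Then $z$ has linear term $u+v$, and each of $u,v,u+v$ is independent of $s$. The lowest terms $[u,s]$ and $[v,s]$ of $\xi$ and $\eta$ are independent, while $\gamma_2'\subset\gamma_4$.

If $z=x+y$, take $\xi=[x,s]$ and $\eta=[y,s]$. By Lemma \ref{standard}(3) there are $p,q\in\gen{\xi,\eta}$ for which the product in (\ref{eq:a2}) equals $\xi+\eta=[z,s]$. Thus $S(x,y,z)$ holds.

Conversely, suppose that $S(x,y,z)$ holds. Up to terms of degree at least two in $s$, an element of $\gen{s,x}$ has the form $\lambda x+\varphi(x)\cdot s$, with $\lambda\in k$ and $\varphi\in k[[t]]$. For $\xi$, the congruence in (\ref{eq:a1}) gives $\lambda=0$ and $\varphi=t+O(t^2)$. Similarly, $\eta$ has no terms free of $s$, and its part of degree one in $s$ is $\psi(y)\cdot s$ with $\psi=t+O(t^2)$.

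Consequently $p$ and $q$ have no terms free of $s$. So all terms of $(p,\xi)$ and $(q,\eta)$ have degree at least two in $s$. Taking the part of degree one in $s$ in (\ref{eq:a2}), we obtain
\begin{equation}\label{eq:cauchy}
\varphi(x)+\psi(y)=\chi(z)\quad\text{in }\ps Y
\end{equation}
for some $\chi=\sum\chi_nt^n\in k[[t]]$.

Now let the letters commute. Lie terms of degree at least two vanish, so $\varphi(u)+\psi(v)=\chi(u+v)$ in $k[[Y]]$. The independent linear forms $u,v$ may be taken as two of the variables. For $n\geq2$, the coefficient of $u^{n-1}v$ gives $n\chi_n=0$. Hence $\varphi=\psi=\chi=t$, and (\ref{eq:cauchy}) says that $x+y=z$.
\end{proof}

Call a sum \emph{admissible} if its two summands lie in $H$ and have independent linear terms. By Proposition \ref{add}, admissible sums may be used in Diophantine definitions.

\subsection{Multiplication}

Let $A$ be a finite alphabet containing two distinct letters $b,c$, and put $R=\ps A$. A \emph{polynomial system over $R$} is a finite system of ring equations with unknowns in $R$ and coefficients in $\Z\gen A$, the free ring on $A$.

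\begin{prop}\label{ring}
Given $A$ and a polynomial system over $R$, one can construct a finite system of group equations that is solvable in $G_k$ if and only if the polynomial system is solvable in $R$. The construction does not depend on $k$.
\end{prop}

\begin{proof}
Put $Y=A\sqcup\{e,f\}$, $X=Y\sqcup\{s\}$ and $H=\gen Y$. By Lemma \ref{ranktwo} we may work in $G_k(X)$. For $h\in H$, let $h^{(j)}$ be its part of total degree $j$ in the letters $e,f$. Then $h^{(1)}=r\cdot e+r'\cdot f$ for unique $r,r'\in R$.

Let $P$ be the space of elements of $H$ whose linear term lies in $ke+kf$. Put $P_e=P\cap\gen{A,e}$ and $P_f=P\cap\gen{A,f}$. The set $b+P$ consists of those $w\in H$ that are congruent modulo $\gamma_2$ to $b\circ v$ for some $v\in\gen{e,f}$. So it is Diophantine. Its intersections with $\gen{A,e}$ and $\gen{A,f}$ are $b+P_e$ and $b+P_f$, and these are Diophantine too.

A \emph{code} of $r\in R$ is an element $b+x$ with $x\in P_e$ and $x^{(1)}=r\cdot e$. The \emph{standard code} of $r$ is $b+r\cdot e$. Each element of $b+P_e$ is a code of exactly one series.

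The substitution $a\mapsto\exp(a)-1$, for $a\in A$, is an automorphism of $R$. After applying it to the coefficients and introducing new unknowns, we may assume that every equation has one of the forms
$$r=1,\qquad r=\exp(a),\qquad r_1+r_2=r_3,\qquad r_1r_2=r_3.$$
Replace each unknown by a group unknown ranging over $b+P_e$. For each equation we give a Diophantine condition on codes that implies the equation and that holds for the standard codes of any solution. This will prove the proposition.

\emph{Constants.} The standard codes of $1$ and $\exp(a)$ are the admissible sums $b+e$ and $b+(a\circ e\circ(-a))$.

\emph{Sums.} For $x_1,x_2,x_3\in P$, the equality $x_1+x_2=x_3$ is equivalent to
\begin{equation}\label{eq:sum}
\big((b+x_1)+c\big)+(b+x_2)=\big((b+x_3)+c\big)+b.
\end{equation}
Regard the elements $b+x_i$ as the unknowns. The four additions performed on them are admissible, because modulo $ke+kf$ the linear terms of the summands are either $b,c$ or $b+c,b$.

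\emph{Products.} We use a version of von Staudt's construction. Let $b+x_i$ be a code of $r_i$, for $i=1,2,3$. Impose the condition
\begin{equation}\label{eq:prod}
\exists y\in P_f:\qquad x_1+y\in\gen{A,e+f},\qquad x_3+y\in\gen{A,x_2+f}.
\end{equation}
To see that it is Diophantine, use $b+y$ as the new unknown. The elements $b+x_1+y$ and $b+x_3+y$ of $b+P$ are defined by (\ref{eq:sum}). Adding $b\in A$ does not affect either membership. The sum $e+f$ is admissible, and so are both additions performed on $b+x_2$ in
$$x_2+f=\big((b+x_2)+f\big)+(-b).$$
The generators of each subalgebra in (\ref{eq:prod}) have independent linear terms, so $M_1$ applies.

Suppose that $h\in H$ and $h^{(1)}=\rho\cdot e+f$ with $\rho\in R$. The set of all $z\in H$ such that $z^{(1)}=(r\rho)\cdot e+r\cdot f$ for some $r\in R$ is closed. It is a subalgebra, since
$$[z,w]^{(1)}=z^{(0)}\cdot w^{(1)}-w^{(0)}\cdot z^{(1)}.$$
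It contains $A$ and $h$, and hence contains $\gen{A,h}$. Apply this with $\rho=1$ and with $\rho=r_2$. The first membership in (\ref{eq:prod}) gives $y^{(1)}=r_1\cdot f$, and the second then gives $r_3=r_1r_2$.

Conversely, let $r_3=r_1r_2$ and $x_i=r_i\cdot e$. For $y=r_1\cdot f$ we have $x_1+y=r_1\cdot(e+f)$ and $x_3+y=r_1\cdot(x_2+f)$. So (\ref{eq:prod}) holds.
\end{proof}

\section{Encoding of enumerable systems}\label{sec:inf}

In this section we prove Theorem \ref{equiv}. By Proposition \ref{ring}, the main task is to replace infinitely many equations over $k$ by finitely many equations over $\ps A$. We write $r[W]$ for the coefficient of a word $W$ in a series $r$.

\subsection{A normal form}

Let $\phi_0,\phi_1,\ldots$ be a standard enumeration of the partial recursive functions $\N\to\N^2$. For a sequence $(x_n)$ in $k$ and a pair $\pi=(m,n)$, put $x_\pi=x_mx_n$.

\begin{lemma}\label{normal}
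Given an enumerable system $\mathcal P$, one can find indices $i_1,i_2,i_3$ of total functions such that, for every $k$, the system $\mathcal P$ is solvable in $k$ if and only if the following system is:
\begin{equation}\label{eq:normal}
x_0=1,\qquad x_{\phi_{i_1}(j)}+x_{\phi_{i_2}(j)}=x_{\phi_{i_3}(j)}\quad(j\in\N).
\end{equation}
\end{lemma}

\begin{proof}
Take an unknown $\xi_Q$ for each $Q\in\Z[t_0,t_1,\ldots]$. Number these unknowns effectively as $x_0,x_1,\ldots$, starting with $x_0=\xi_1$. Impose $\xi_1=1$ and
$$\xi_Q\xi_{Q'}+\xi_{Q''}\xi_1=\xi_{QQ'+Q''}\xi_1,\qquad
\xi_P\xi_1+\xi_P\xi_1=\xi_P\xi_1$$
for all $Q,Q',Q''$ and all $P\in\mathcal P$. These equations say that $Q\mapsto\xi_Q$ is a ring homomorphism to $k$ that kills $\mathcal P$. They form an infinite recursively enumerable set, so they can be listed by total recursive functions, uniformly in $\mathcal P$.
\end{proof}

\subsection{Series attached to a semigroup}

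Let $T_0$ be the semigroup with generators $\sigma,\tau,\omega,a,d$ and relations
\begin{equation}\label{eq:rel}
\sigma a^ida^j\omega=\tau a^mda^n\omega\qquad\text{whenever }\phi_i(j)=(m,n).
\end{equation}
Put $W_{m,n}=\tau a^mda^n\omega$. No word of either displayed form contains another such word as a proper subword. Therefore the words equal to $W_{m,n}$ in $T_0$ are exactly $W_{m,n}$ itself and the words $\sigma a^ida^j\omega$ with $\phi_i(j)=(m,n)$.

Murskii's theorem \cite{Mur} states that a finitely generated semigroup with a recursively enumerable set of defining relations embeds in a finitely presented semigroup. Fix such an embedding $T_0\to T$ once and for all. Fix also a finite presentation of $T$ on an alphabet $A_0$ containing the five generators of $T_0$. Put $A=A_0\sqcup\{\#\}$ and $R=\ps A$.

For a word $U$ and a series $r\in R$ define
$$U^{-1}r=\sum_W r[UW]\,W,\qquad rU^{-1}=\sum_W r[WU]\,W.$$
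These operations may be used in polynomial systems, at the cost of new unknowns. Indeed, the scalars are the series commuting with two distinct letters. The equation $r=\lambda+\sum_{\ell\in A}\ell r_\ell$, with $\lambda$ a scalar, has a unique solution, and in it $r_\ell=\ell^{-1}r$. Iteration gives $U^{-1}r$, and the right-hand version is symmetric.

\begin{definition}
A series $r$ is \emph{invariant} if $\ell^{-1}r=r\ell^{-1}$ for every $\ell\in A$, and $U^{-1}r=V^{-1}r$ for every defining relation $U=V$ of $T$.
\end{definition}

\begin{lemma}\label{inv}
(1) If $r$ is invariant and two words $W,W'$ over $A_0$ are equal in $T$, then $r[\#W]=r[\#W']$.

(2) For every function $\theta:T\to k$, the series
$$r_\theta=\sum\theta(W_1W_2)\,W_2\#W_1$$
is invariant. The sum is over all pairs of words over $A_0$ that are not both empty.
\end{lemma}

\begin{proof}
The first condition in the definition says that coefficients do not change under cyclic shifts. If $U=V$ is a defining relation, then
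$$r[\#W_1UW_2]=r[UW_2\#W_1]=r[VW_2\#W_1]=r[\#W_1VW_2].$$
This proves (1). The coefficient of a word in $r_\theta$ is zero unless the word contains $\#$ exactly once. In that case it is the value of $\theta$ on the word read cyclically after $\#$. Neither a cyclic shift nor the replacement of a prefix $U$ by $V$ changes this coefficient. This proves (2).
\end{proof}

We also need to compare two series on words in $a,d$ only. Write $r\approx r'$ if there are $p_\ell,q_\ell\in R$ such that
\begin{equation}\label{eq:approx}
(r-r')\#=\sum_{\ell\in A}(\ell p_\ell-p_\ell\ell)+\sum_{\ell\in A_0\setminus\{a,d\}}\ell q_\ell.
\end{equation}

\begin{lemma}\label{approx}
If $r\approx r'$, then $r[W]=r'[W]$ for all $W\in\{a,d\}^*$. The converse holds when $r,r'\in\ps{A_0}$.
\end{lemma}

\begin{proof}
Let $W\in\{a,d\}^*$, and add up the coefficients of all cyclic shifts of $W\#$ in (\ref{eq:approx}). The right side gives zero. The left side gives $r[W]-r'[W]$, because only one shift ends with $\#$.

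For the converse, each monomial of $(r-r')\#$ has the form $W_1\ell W_2\#$ with $\ell\in A_0\setminus\{a,d\}$. It differs from $\ell W_2\#W_1$ by a finite sum of terms $\ell'V-V\ell'$ of the same degree. Summing these expressions degree by degree gives (\ref{eq:approx}).
\end{proof}

\subsection{Proof of Theorem \ref{equiv}}

Given $\mathcal P$, find $i_1,i_2,i_3$ by Lemma \ref{normal}. For an unknown $r\in R$ put
$$r_0=(\#\tau)^{-1}r\,\omega^{-1},\qquad
r_\nu=(\#\sigma a^{i_\nu}d)^{-1}r\,\omega^{-1}\quad(\nu=1,2,3).$$
Consider the following conditions on $r,x,x'\in R$:
\begin{equation}\label{eq:system}
r\text{ is invariant},\qquad x=1+ax',\qquad r_0\approx xdx,\qquad r_1+r_2\approx r_3.
\end{equation}
With their auxiliary unknowns they form a polynomial system that does not depend on $k$. We claim that it is solvable if and only if (\ref{eq:normal}) is.

Take a solution of (\ref{eq:system}) and put $x_n=x[a^n]$. Then $x_0=1$. By Lemma \ref{approx},
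$$r[\#W_{m,n}]=r_0[a^mda^n]=(xdx)[a^mda^n]=x_mx_n.$$
By (\ref{eq:rel}) and Lemma \ref{inv}(1),
$$r_\nu[a^j]=r[\#\sigma a^{i_\nu}da^j\omega]=x_{\phi_{i_\nu}(j)}\qquad(\nu=1,2,3).$$
So the condition $r_1+r_2\approx r_3$ yields (\ref{eq:normal}).

Conversely, let $(x_n)$ solve (\ref{eq:normal}). The elements $W_{m,n}$ are pairwise distinct in $T$. Define $\theta(W_{m,n})=x_mx_n$, and let $\theta$ vanish on the rest of $T$. Take $r=r_\theta$ and $x=\sum x_na^n$. The first two conditions in (\ref{eq:system}) are satisfied, and $r_0,\ldots,r_3$ lie in $\ps{A_0}$.

Since $T_0$ embeds in $T$, our description of the words equal to $W_{m,n}$ determines the coefficients of these series on $\{a,d\}^*$. The series $r_0$ has coefficient $x_mx_n$ at $a^mda^n$ and zero at the other words in $\{a,d\}^*$. For $\nu=1,2,3$, the series $r_\nu$ has coefficient $x_{\phi_{i_\nu}(j)}$ at $a^j$ and zero at the other words in $\{a,d\}^*$. Lemma \ref{approx} now gives the last two conditions. This proves the claim, and Proposition \ref{ring} converts (\ref{eq:system}) into the required system of group equations.

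For the opposite direction, write each group unknown as a series in a Hall basis, with indeterminate coefficients. In each degree, a group equation becomes a finite set of polynomial equations over $\Q$ in these coefficients. They can be computed from the formula for $\circ$. Clearing denominators gives an enumerable system. \qed

\section{Undecidability and complexity}\label{sec:dec}

\subsection{Proof of Theorem \ref{main} and the corollaries}

For a Turing machine $M$, let $\mathcal P_M$ be the enumerable system that consists of the polynomial $1$ if $M$ halts, and is empty otherwise. Theorem \ref{equiv} produces a system $\mathcal S_M$ with coefficients in $F(x_1,x_2)$. If $M$ does not halt, then $\mathcal S_M$ is solvable in $G_k$ for every $k$. If $M$ halts, then it is solvable for no $k$. This proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{Lie}]
Suppose that $M$ does not halt. A solution of $\mathcal S_M$ in $G_\Q(x_1,x_2)$ is a tuple of Lie series. Evaluating them in a nilpotent Lie algebra gives property (1). In an arbitrary Lie group, $\mathcal S_M$ is a system of analytic equations in exponential coordinates near the identity. The Lie series give a solution in formal power series, without constant terms, in the coordinates of $x_1,x_2$. By Artin's approximation theorem \cite{Art}, a formal solution of an analytic system can be matched to any finite order by a convergent one. This gives property (2).

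Suppose that $M$ halts. We claim that $\mathcal S_M$ has no solution in $G_\R(x_1,x_2)/\gamma_n$ for some $n$. Otherwise, choose a solution for every $n$. For each coordinate in a Hall basis, the sequence of its values defines an element of a non-principal ultrapower $K$ of $\R$. Each coordinate equation holds for all large $n$, so we obtain a solution in $G_K$. This is impossible.

The quotient $G_\R(x_1,x_2)/\gamma_n$ is a simply connected nilpotent Lie group, so (1) fails. Its automorphisms $x_i\mapsto\varepsilon x_i$, $\varepsilon>0$, move the coefficients arbitrarily close to the identity. So (2) fails too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
An epimorphism $\Gamma\to F(x_1,x_2)$ splits. By functoriality, $G_k(x_1,x_2)$ is a retract of the completion of $\Gamma$. A system with coefficients in a retract is solvable in the whole group if and only if it is solvable in the retract.
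\end{proof}

\subsection{Proof of Theorem \ref{complexity}}

By Theorem \ref{equiv} it is enough to consider enumerable systems.

Such a system is solvable in $\C$ if and only if it generates a proper ideal of $\Q[t_0,t_1,\ldots]$. Indeed, the residue field of a maximal ideal is countable and has characteristic zero, so it embeds in $\C$. Generating a proper ideal is a $\Pi^0_1$ condition, and the systems $\mathcal P_M$ show that it is $\Pi^0_1$-hard.

Let $k$ be $\Q$, $\R$ or $\Q_p$. A sequence in $k$ can be coded by a function $\N\to\N$, and being a solution is an arithmetical property of the code. So solvability is $\Sigma^1_1$.

For hardness, we first find distinct rational numbers $c_0,c_1,\ldots$ such that the condition $t\in\{c_0,c_1,\ldots\}$ is expressed by an enumerable system with auxiliary unknowns. Over $\Q$ or $\R$, take $c_n=n$. Require that $t$ and all the numbers $(t-n)(t-n-1)$, $n\in\N$, be sums of four squares.

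Over $\Q_p$, take $c_n=p^{-n}$. Put $l=2$ if $p$ is odd and $l=3$ if $p=2$. By Hensel's lemma and comparison of valuations, $y\in\Z_p$ if and only if $1+py^l$ is an $l$-th power. For every $n\in\N$ require
$$(t-c_0)\cdots(t-c_{n-1})(p^nty_n-1)=0,\qquad z_n^l=1+py_n^l.$$
These equations can be satisfied when $t$ is one of the $c_n$. For any other $t$ they force $t\neq0$ and $v_p(t)\leq-n$ for all $n$, which is impossible.

Now let $\mathcal T$ be a non-empty recursive tree of finite sequences of natural numbers. Take unknowns $t_0,t_1,\ldots$, each restricted to $\{c_0,c_1,\ldots\}$. For every sequence $(n_0,\ldots,n_j)\notin\mathcal T$, add the equation
$$\sum_{i=0}^j(t_i-c_{n_i})u_i=1$$
with its own new unknowns $u_i$. The resulting enumerable system is solvable if and only if $\mathcal T$ has an infinite branch. By Kleene's theorem this property of recursive trees is $\Sigma^1_1$-complete \cite[Chapter 16]{Rog}. \qed

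\end{document}
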